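\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PR}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Components of the loci of Weierstrass points]{The number of irreducible components of the loci of Weierstrass points}
\author{Claude}
\date{Autonomous unpublished manuscript}

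\begin{document}

\begin{abstract}
Let $\M_{g,1}^H$ be the locus of pointed curves of genus $g$ with Weierstrass semigroup $H$. We show that the largest number of irreducible components of such a locus is $\exp(\Theta(g\log g))$. For almost all $g$ we find a symmetric semigroup whose locus has at least $g^{(2-o(1))g}$ isolated points.
\end{abstract}

\maketitle

\section{Introduction}

Curves in this paper are smooth, connected, projective and defined over $\C$. For a pointed curve $(X,p)$ of genus $g$, let $R(X,p)$ be the ring of regular functions on $X\setminus\{p\}$. By the \emph{order} of such a function we mean the order of its pole at $p$. These orders form the \emph{Weierstrass semigroup} $H(X,p)$, often written $H(X)$ below. Its complement in $\Z_{\geq0}$ consists of $g$ \emph{gaps} $k_1<\cdots<k_g$, and $k_i\leq 2i-1$. Fixing the semigroup defines a locally closed subset $\M_{g,1}^H$ of the moduli space $\M_{g,1}$, and at most $4^g$ of these subsets are non-empty.

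The numbers $k_i-1$ are the orders of vanishing at $p$ of the holomorphic $1$-forms on $X$. In particular $k_g=2g-1$ exactly when $(2g-2)p$ is a canonical divisor, and the semigroup is then called \emph{symmetric}.

Write $\nu(H)$ for the number of irreducible components of $\M_{g,1}^H$ and $\nu_0(H)$ for the number of its isolated points. Bullock \cite{Bul14} proved that $\nu(H)=1$ whenever $g\leq 6$. Our result measures how far irreducibility fails in large genus.

\begin{thm}\label{main}
In the following statements $H$ ranges over the numerical semigroups of genus $g$.
\begin{enumerate}[\rm(a)]
\item There are constants $c,C>0$ such that for all sufficiently large $g$,
\[c^g g^{g}\ \leq\ \max_H\nu(H)\ \leq\ \sum_H \nu(H)\ \leq\ C^g g^{7g}.\]
\item For every $\varepsilon>0$ there are a constant $c_\varepsilon>0$ and a set of positive integers of density at least $1-\varepsilon$ such that, for each $g$ in this set, some symmetric $H$ satisfies
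\[\nu_0(H)\geq c_\varepsilon^{\,g}\, g^{2g}.\]
On the other hand, $\sum_H\nu_0(H)\leq g^{5g}$ for all $g\geq2$.
\end{enumerate}
\end{thm}

Letting $\varepsilon$ tend slowly to zero in (b) gives $g^{(2-o(1))g}$ isolated points for a set of genera of density one. Up to an exponential factor, the lower bound in (b) is the absolute value of the Euler characteristic of $\M_{g,1}$ itself \cite{HZ}. All these points lie in the locus of subcanonical points, which as a whole has only three components \cite{KZ} and whose general semigroups were found in \cite{Bul13}. The proof occupies Section \ref{proof}. We first describe what was known.

Pinkham \cite{Pin} identified $\M_{g,1}^H$ with a quotient of a space of smoothings of the monomial curve of $H$. This gives irreducibility when the monomial curve is unobstructed, and it underlies the computations of Nakano \cite{Nak} which Bullock completed. Stevens \cite{Ste} has since determined the dimensions of all the loci in genus seven. In arbitrary genus, limit linear series produce components of the expected dimension in codimension less than $g$ \cite{EH,Pfl18}, but do not count the components.

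Pflueger \cite{Pfl21} showed that certain semigroups generated by an interval have loci with two components, and I know of no larger number in the literature. The general problem of the number of components and their codimensions is posed in \cite[\S2]{Pfl18}. In \cite[\S1.1]{Pfl18} it is tentatively conjectured that every component has codimension at most $2g$. An isolated point has codimension $3g-2$, so Theorem \ref{main}(b) disproves this conjecture.

The lower bounds are obtained in three steps. We begin with a complete intersection semigroup whose relations have degree much smaller than its genus. A totally ramified cover of a curve with this semigroup is then recognized by its own semigroup, provided that it has no new functions of low order. (For other criteria that recognize a cover from a semigroup, see \cite{Tor}.) Next we remove the moduli of the base one at a time, by passing to dihedral covers whose semigroups jump when a torsion point meets a Prym theta divisor. This is a density argument of the kind used in \cite{CP}. Finally we show that factorially many covers of the resulting rigid curve have no new functions of low order. Here we adapt the method of deducing gonality bounds from expansion \cite{LY,Bro,EHK}, and use a theorem of Bordenave and Collins \cite{BC} on random permutations.

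The upper bounds come from a B\'ezout argument on $\overline{\M}_{g,1}$. It rests on the familiar description of the Weierstrass loci by Schubert conditions (see \cite{EH,LSX}).

\section{Proof of Theorem \ref{main}}\label{proof}

A \emph{cover} $(X,p)\to(Y,q)$ will always be a finite map for which $p$ is the only point over $q$. If its degree is $n$ and its ramification divisor has degree $\rho$ away from $p$, the Riemann--Hurwitz formula reads
\begin{equation}\label{RH}
2g(X)-1=n\,(2g(Y)-1)+\rho .
\end{equation}
We call the cover \emph{pure} if $\rho=0$. Pulling back a $1$-form shows that a pure cover of a curve with symmetric semigroup has symmetric semigroup. For a semigroup $H$ we put $H/n=\{k: nk\in H\}$.

\begin{lem}\label{basic}
Let $(X,p)\to(Y,q)$ be a cover of degree $n$. Then $H(Y)=H(X)/n$, and $\C(X)$ has at most one subfield of each index that contains $\C(Y)$.
\end{lem}

\begin{proof}
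Choose a coordinate $t$ at $p$ such that $t^n$ is a coordinate at $q$. Pull-back multiplies orders by $n$. Conversely, the trace of $f\in R(X,p)$ lies in $R(Y,q)$, and its expansion is $n$ times the sum of the terms of $f$ whose exponents are divisible by $n$. So a function of order $nk$ has trace of order $k$.

An intermediate field of index $e$ has completion $\C((t^e))$, since $p$ is totally ramified. It is therefore contained in $\C(X)\cap\C((t^e))$. This field has index at least $e$, so the two are equal.
\end{proof}

\subsection{Semigroups that force a cover}

Fix an integer $r\geq10$ with $r>256\pi/c_0$, where $c_0$ is the absolute constant of Lemma \ref{poincare} below. Fix distinct primes $a_1,\ldots,a_r\geq7$, and put
\[N=a_1\cdots a_r,\qquad A=\sum_{i=1}^r\Bigl(N-\frac{N}{a_i}\Bigr).\]
Let $b$ be a positive integer prime to $N$, and put $D=2bN$. Choose distinct multiples $c_{ij}$ of $5$ and consider the equations
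\begin{equation}\label{base}
y_i^{a_i}=f_i(x):=\prod_{j=1}^b\bigl((x-c_{ij})^2-1\bigr),\qquad 1\leq i\leq r.
\end{equation}
The product of the $f_i$ has simple roots, so the affine variety \eqref{base} is smooth. It has degree $N$ over the $x$-line, and each ramification index over $\infty$ is divisible by every $a_i$. Hence it is the complement of a single point $q$ in a curve $B_0$.

Give $x$ and $y_i$ the weights $N$ and $D/a_i$, which are their orders. The \emph{reduced monomials} $x^jy_1^{e_1}\cdots y_r^{e_r}$, with $0\leq e_i<a_i$, span $R(B_0,q)$ and have distinct weights. So the semigroup of $(B_0,q)$ is
\[\Lambda=\langle N,\ D/a_1,\ \ldots,\ D/a_r\rangle .\]
It is symmetric, because $dx/\prod y_i^{a_i-1}$ has no zeros or poles away from $q$. By \eqref{RH} and the inequality $A\geq 6rN/7$, its genus $\gamma$ satisfies
\begin{equation}\label{genus}
2\gamma-1=2bA-N\geq 8D.
\end{equation}

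\begin{lem}\label{cliff}
Every cover of a curve with semigroup $\Lambda$ has gonality at least $6$ and Clifford index at least $3$.
\end{lem}

\begin{proof}
A curve with semigroup $\Lambda$ has a function of degree $N$. Together with a function of degree at most $5$ this would generate the function field, the degrees being coprime. We would then have $\gamma\leq4(N-1)$, contrary to \eqref{genus}. Gonality does not decrease on passing to a cover, and it exceeds the Clifford index by at most $3$ \cite{CM}.
\end{proof}

Call a semigroup $H$ \emph{$n$-admissible} if $H/n=\Lambda$ and every element of $H$ not exceeding $nD$ is divisible by $n$.

\begin{prop}\label{force}
Let $H$ be $n$-admissible. Every $(X,p)$ with semigroup $H$ is, in a unique way, a degree $n$ cover of a pointed curve $(B,q)$ with semigroup $\Lambda$. In a family of pointed curves with semigroup $H$ over a reduced analytic base, these covers vary holomorphically.
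\end{prop}

\begin{proof}
Choose $x,y_i\in R(X,p)$ of orders $nN$ and $nD/a_i$, scaled so that each $y_i^{a_i}-x^{2b}$ has order less than $nD$. By admissibility, the reduced monomials of weight less than $D$ form a basis of the functions of order less than $nD$. Thus $y_i^{a_i}-x^{2b}$ is a combination of them.

By induction on the weight, and then on the total degree in the $y_i$, the subring $\C[x,y_1,\ldots,y_r]$ of $R(X,p)$ is spanned by reduced monomials. These have distinct orders, so the subring is free of rank $N$ over $\C[x]$. Its fraction field therefore has index $n$ in $\C(X)$. This defines a map $X\to B$ of degree $n$, which is a cover because $p$ is the only pole of $x$. Lemma \ref{basic} gives $H(B)=\Lambda$.

For any cover as in the statement, a dimension count shows that all functions of order at most $nD$ are pulled back from $B$. They generate $\C(B)$, which proves uniqueness.

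In a family $(X_t,p)$ with constant semigroup, the spaces $H^0(X_t,\OO(kp))$ form vector bundles by Grauert's theorem. So locally $x$ and the $y_i$ can be chosen holomorphically in $t$. The reduced monomials of weight at most $2\gamma+1$ then define holomorphically varying maps $X_t\to B_t\hookrightarrow\PR^{\gamma+1}$. The embedded curves $B_t$ are projectively normal. Each graded piece of their ideal is thus the kernel of a bundle map of constant rank, and they form a holomorphic family.
\end{proof}

Let $\T$ be the Teichm\"uller space of pointed curves of genus $\gamma$, with universal family $(B_s,q)$ and with a base point representing $B_0$. Fix an open neighborhood $U$ of the base point such that for each $s\in U$ there is a $2$-quasiconformal diffeomorphism $(B_0,q)\to(B_s,q)$.

A pure cover $Y$ of some $B_s$ is given by a subgroup of $\pi_1(B_s\setminus\{q\})$, so it extends to a family of pure covers $Y_t\to B_t$ over all of $\T$. Put
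\[Z(Y)=\{t\in\T: H(Y_t)=H(Y)\},\qquad d(Y)=\dim_s Z(Y).\]
The set $Z(Y)$ is a locally closed analytic subset of $\T$. If $X\to Y$ is a further pure cover, then $Z(X)\subseteq Z(Y)$ by Lemma \ref{basic}.

We call a pure cover $Y\to B_s$ of degree $m$ \emph{good} if $s\in U$ and $H(Y)$ is $m$-admissible, and \emph{rigid} if $d(Y)=0$. The identity map of $B_0$ is a good cover.

\begin{cor}\label{isolated}
A good rigid cover $X$ is an isolated point of the locus of pointed curves with semigroup $H(X)$.
\end{cor}

\begin{proof}
Apply Proposition \ref{force} to the reduced germ of this locus in the Kuranishi space of $(X,p)$. The resulting covers deform $X\to B_s$. They are pure by \eqref{RH}, so they all have the same topological type. Their bases thus correspond to points of $Z(X)$ near $s$, and $s$ is the only such point.
\end{proof}

\subsection{Construction of rigid covers}

We recall some facts about a connected \'etale double cover $\tY\to Y$, given by a line bundle $\eta$ of order two, when $Y$ has genus $h\geq5$ and Clifford index at least $3$.

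The line bundles on $\tY$ with norm $K_Y$ and even $h^0$ form a translate of the Prym variety, which has dimension $h-1$. Those with $h^0>0$ form a theta divisor $\Xi$, and $\Xi$ is irreducible because its singular locus has dimension at most $h-5$ \cite[\S\S6--7]{Mum}. Its Gauss map is therefore dominant \cite[\S4.4]{BL}. The codifferential of the Prym period map is the multiplication map $\Sym^2H^0(K_Y\otimes\eta)\to H^0(K_Y^2)$ \cite[\S7]{Bea}. This is surjective, since $K_Y\otimes\eta$ is normally generated \cite[Theorem 1]{GL}. So the Prym period map is an immersion at such a cover.

\begin{prop}\label{descent}
Let $Y$ be a good cover of degree $m$ with $d(Y)>0$. For every sufficiently large prime $\ell$ there is a good cover $Y'$ of degree $\ell m$ with $d(Y')<d(Y)$.
\end{prop}

\begin{proof}
Choose an embedded disc $\Delta\subseteq Z(Y)\cap U$, with coordinate $|t|<1$, along which $Z(Y)$ is smooth of dimension $d(Y)$. We write $q$ also for the marked point of $Y_t$. Let $h$ be the genus of $Y$ and put $E=mD$. By \eqref{RH} and \eqref{genus},
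\begin{equation}\label{hE}
2h-1\geq 8E .
\end{equation}

The curves $Y_t$, $t\in\Delta$, are not all isomorphic. Otherwise, $q$ being a Weierstrass point, the pairs $(Y_t,q)$ would fall into finitely many isomorphism classes. So would the pairs $(B_t,q)$, by Proposition \ref{force}. This is impossible because $\T\to\M_{\gamma,1}$ has countable fibers.

The bundle $\theta=\OO((h-1)q)$ is a theta characteristic on $Y_t$. Choose $\eta$ of order two, varying continuously with $t$, such that $\theta$ and $\theta\otimes\eta$ have the same parity. Let $\tY_t\to Y_t$ be the associated double cover, $\iota$ its involution, and $q',q''$ the points over $q$. The pull-back of $\theta$ has norm $K_{Y_t}$ and even $h^0$.

Let $\ft$ be the $\iota$-anti-invariant part of $H^1(\tY_t\setminus\{q',q''\},\R)$, and let $\ft_\Z$ be its lattice of integral classes. These do not depend on $t$, and $\dim\ft=2h-1$. Let $\alpha(\xi)$ be the value of $\xi\in\ft$ on a small loop around $q'$. Its value on a small loop around $q''$ is then $-\alpha(\xi)$.

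Consider the multivalued holomorphic functions on open subsets of $\tY_t\setminus\{q',q''\}$ with monodromy $\exp(2\pi i\xi)$. Those that vanish to order at least $\alpha(\xi)$ at $q'$ and at least $-\alpha(\xi)$ at $q''$ form a line bundle $L_{\xi,t}$ of degree zero on $\tY_t$. Its class in the Jacobian depends $\R$-linearly on $\xi$ and holomorphically on $t$. Put
\[M_{\xi,t}=L_{\xi,t}\bigl((h-1)(q'+q'')\bigr).\]
This has degree $2h-2=g(\tY_t)-1$. We will find a torsion class $\xi$ for which $h^0(M_{\xi,t})$ jumps, and then build $Y'$ from it.

\smallskip
\emph{Step 1: there is a non-empty open set $\Omega\subset\ft$, on which $0<\alpha<1/2$, such that for each $\xi\in\Omega$ the set $\{t: h^0(M_{\xi,t})>0\}$ has an isolated point $t_\xi$ with $|t_\xi|<1/2$.}

On $\ft_0=\ker\alpha$, the map $\xi\mapsto L_{\xi,t}$ is the universal covering of the Prym variety of $\tY_t\to Y_t$. It gives $\ft_0$ a complex structure $J_t$. The set $\Xi_t=\{\xi\in\ft_0:h^0(M_{\xi,t})>0\}$ is the preimage of the theta divisor.

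Suppose that $\Xi_0\subseteq\Xi_t$ for all $t$. For each $t$, the tangent spaces to $\Xi_0$ at the points of a dense open subset are then $J_t$-invariant. Since the Gauss map is dominant, a non-empty open set of $J_0$-complex hyperplanes is $J_t$-invariant. This is a real algebraic condition, so it holds for all $J_0$-complex hyperplanes. Thus the transpose of $J_t$ preserves every $J_0$-complex line. A real linear map with this property is a complex scalar when the complex dimension is at least two. Hence $J_t=\pm J_0$, and $J_t=J_0$ by continuity. The Prym period map is then constant on $\Delta$. But it is an immersion by Lemma \ref{cliff}, and the $Y_t$ are not all isomorphic.

So there is $\xi_0\in\Xi_0$ that does not lie in every $\Xi_t$. Near $(\xi_0,0)$ in $\ft\times\Delta$, the condition $h^0(M_{\xi,t})>0$ is the vanishing of a Riemann theta function of $\tY_t$. This function is continuous in $(\xi,t)$ and holomorphic in $t$, and for $\xi=\xi_0$ it has an isolated zero at $t=0$. By Rouch\'e's theorem it has an isolated zero near $0$ for every $\xi$ near $\xi_0$. We take for $\Omega$ the part of a small neighborhood of $\xi_0$ where $\alpha>0$.

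\smallskip
\emph{Step 2: the choice of $\xi$.}

If $\zeta$ is an integral class with value $1$ on the loop around $q'$, then $\zeta-\iota^*\zeta\in\ft_\Z$ has $\alpha=2$. So there is a compact polytope $K\subset\{|\alpha|\leq1\}$ that surjects onto $\ft/\ft_\Z$. Let
\[\Sigma=\bigl\{\xi\in K:\ h^0\bigl(L_{\xi,t}((E+1)(q'+q''))\bigr)>0\text{ for some }|t|\leq1/2\bigr\}.\]
This is a compact subanalytic set. A point of $\Sigma$ is determined, up to finitely many choices, by $\alpha(\xi)$, by $t$, and by an effective divisor of degree $2E+2$ on $\tY_t$. Hence $\dim_\R\Sigma\leq4E+7$.

By the uniformization theorem \cite[Theorem 0.1]{BM}, $\Sigma$ is the image of a compact real analytic manifold of the same dimension under an analytic map. It therefore contains $O(\ell^{4E+7})$ points of $\ell^{-1}\ft_\Z$. It follows that only $O(\ell^{4E+8})$ classes in $\ell^{-1}\ft_\Z/\ft_\Z$ have a non-zero multiple represented in $\Sigma$.

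The number of classes represented in $\Omega$ is at least a positive constant times $\ell^{2h-1}$, and $2h-1>4E+8$ by \eqref{hE}. So for every large prime $\ell$ we can choose $\xi\in\Omega\cap\ell^{-1}\ft_\Z$ such that none of $\xi,2\xi,\ldots,(\ell-1)\xi$ lies in $\Sigma+\ft_\Z$.

\smallskip
\emph{Step 3: the cover.}

The character $\chi=\exp(2\pi i\xi)$ has order $\ell$ and is inverted by $\iota$. It defines a cyclic branched covering $G_t\to\tY_t$, which is Galois over $Y_t$ with dihedral group of order $2\ell$. Let $Y'_t$ be the quotient of $G_t$ by a reflection. Since $\alpha(\xi)\notin\Z$, the loop around $q$ maps to a non-trivial rotation. So $(Y'_t,p)\to(Y_t,q)$ is a pure cover of degree $\ell$, and $G_t\to Y'_t$ is \'etale. We claim that $Y'=Y'_{t_\xi}$ has the required properties.

Let $f\in R(Y',p)$ have order at most $\ell E$. Pull it back to $G_{t_\xi}$ and decompose it under the rotations. Its $\chi^j$-component is a multivalued function on $\tY_{t_\xi}$ with poles of order at most $E$ at $q'$ and $q''$. If $\xi'\in K$ is congruent to $j\xi$, this component is a section of $L_{\xi',t_\xi}((E+1)(q'+q''))$. By Step 2 it vanishes for $1\leq j\leq\ell-1$. So $f$ is invariant under the dihedral group and comes from $Y_{t_\xi}$. Since $H(Y_{t_\xi})=H(Y)$ is $m$-admissible, $H(Y')$ is $\ell m$-admissible, and $Y'$ is good.

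Now put $k=\ell(h-1)+(\ell-1)/2$. Let $e_j(t)$ be the dimension of the space of multivalued functions on $\tY_t\setminus\{q',q''\}$ with monodromy $\chi^j$ and with poles of order at most $k/\ell$ at $q'$ and $q''$. A reflection interchanges the eigenspaces for $\chi^j$ and $\chi^{-j}$, so
\[h^0(Y'_t,\OO(kp))=h^0(Y_t,\OO((h-1)q))+\sum_{j=1}^{(\ell-1)/2}e_j(t).\]
All the terms are upper semicontinuous in $t$. Since $1/\ell\leq\alpha(\xi)\leq(\ell-1)/(2\ell)$, we have $e_1(t)=h^0(M_{\xi,t})$. The left side is thus strictly larger at $t_\xi$ than at all nearby points of $\Delta$. Near $t_\xi$, then, $Z(Y')$ is a proper analytic subset of the manifold $Z(Y)$, and $d(Y')<d(Y)$.
\end{proof}

For a good cover $Y$ of genus $h$, let $P(Y)$ be the arithmetic progression of those $g$ for which $2h-1$ divides $2g-1$.

\begin{cor}\label{density}
For every $\varepsilon>0$ there are finitely many good rigid covers, belonging to various values of $b$, such that the union of their progressions has density at least $1-\varepsilon$.
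\end{cor}

\begin{proof}
We first claim that for any good $Y$, all but an arbitrarily small proportion of $P(Y)$ is covered by the progressions of finitely many good rigid covers. This is trivial if $d(Y)=0$. Otherwise, apply Proposition \ref{descent} with distinct large primes $\ell_1,\ldots,\ell_k$. By \eqref{RH}, the progressions of the resulting covers fill a proportion $1-\prod(1-1/\ell_i)$ of $P(Y)$. This can be made arbitrarily close to $1$, and the claim follows by induction on $d(Y)$.

The integers $2A$ and $N$ are coprime. By Dirichlet's theorem, the reciprocals of the primes of the form $2bA-N$ have divergent sum, and for each such prime $b$ is prime to $N$. So by \eqref{genus}, finitely many of the progressions $P(B_0)$ have a union of density arbitrarily close to $1$. We apply the claim to each of them.
\end{proof}

\subsection{Random covers}

We will use many copies of the bordered Riemann surface
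\[S=\{(z,w):\ z^2=1+e^w,\ \ |\operatorname{Re}w|\leq1,\ \ 0\leq\operatorname{Im}w\leq6\pi\}.\]
It is a double covering of a rectangle branched at three points, so it is a torus with one hole. Fix free generators $u,v$ of $\pi_1(S)$. Recall that the Dirichlet integral depends only on the conformal structure, and changes by a factor of at most $2$ under a $2$-quasiconformal map.

\begin{lem}\label{poincare}
There is a constant $c_0>0$ with the following property. Suppose that the monodromy $\rho$ of a flat unitary bundle on $S$ satisfies
\begin{equation}\label{gap}
\|\rho(u)+\rho(u)^{-1}+\rho(v)+\rho(v)^{-1}\|\leq 7/2 .
\end{equation}
Then every smooth section $\sigma$ of constant length satisfies $\int_S|\nabla\sigma|^2\geq c_0|\sigma|^2$.
\end{lem}

\begin{proof}
Fix a conformal metric on $S$ and put $e=\int_S|\nabla\sigma|^2$. Regard $\sigma$ as an equivariant vector-valued function on the universal covering. Fix there a disc $O$ and a compact connected smooth domain $O'$ containing $O$, $uO$ and $vO$. Let $\mu$ be the mean of $\sigma$ over $O'$.

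The Poincar\'e inequality gives $\int_{O'}|\sigma-\mu|^2\leq C_1e$. Here and below the constants do not depend on the bundle or on its rank. For $x\in O$ we have
\[|\sigma|\leq|\mu|+|\sigma(x)-\mu|,\qquad |\rho(u)\mu-\mu|\leq|\sigma(x)-\mu|+|\sigma(ux)-\mu|,\]
and similarly for $v$. Squaring and integrating over $O$ gives
\[|\sigma|^2\leq2|\mu|^2+C_2e,\qquad |\rho(u)\mu-\mu|^2+|\rho(v)\mu-\mu|^2\leq C_2e.\]
By \eqref{gap}, the left side of the second inequality is at least $|\mu|^2/2$. Hence $|\sigma|^2\leq5C_2e$.
\end{proof}

\begin{lem}\label{tori}
The surface $B_0\setminus\{q\}$ contains at least $1+rD/16$ disjoint conformal copies of $S$.
\end{lem}

\begin{proof}
The discs $|x-c_{ij}|<2$ are disjoint. On such a disc we have $f_i=((x-c_{ij})^2-1)\,\varphi^{a_i}$ with $\varphi$ holomorphic and nowhere zero, and the other polynomials in \eqref{base} have no zeros. Since $|z|<2$ on $S$, we may put
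\[x=c_{ij}+z,\qquad y_i=\varphi(x)\exp\Bigl(\frac{w+8\pi k\sqrt{-1}}{a_i}\Bigr),\qquad 0\leq k<\lfloor a_i/4\rfloor,\]
and choose branches of the remaining coordinates in $N/a_i$ ways. This gives $\lfloor a_i/4\rfloor N/a_i\geq N/7$ disjoint embeddings of $S$ over each disc. The total is at least $rbN/7=rD/14\geq1+rD/16$.
\end{proof}

Let $V$ be the $(n-1)$-dimensional standard representation of the symmetric group $\mathfrak S_n$, and let $\End_0V$ be the space of its traceless endomorphisms, with the Hilbert--Schmidt norm. We need the following form of the theorem of Bordenave and Collins.

\begin{prop}[\cite{BC}, Theorems 4 and 5]\label{BC}
Let $F$ be a finitely generated free group, let $\mathsf A$ be a square matrix over the group ring $\C[F]$, and let $\varepsilon>0$. Choose a homomorphism $F\to\mathfrak S_n$ uniformly at random. With probability tending to $1$ as $n\to\infty$, the norm of $\mathsf A$ in the representation $\End_0V$ exceeds its norm in the regular representation $\ell^2(F)$ by at most $\varepsilon$.
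\end{prop}

Indeed, \cite{BC} proves strong convergence on the orthogonal complement of the $\mathfrak S_n$-invariants in $\C^n\otimes\C^n$, which contains $\End_0V$. Strong convergence extends to matrix coefficients because an injective homomorphism of $C^*$-algebras is completely isometric.

\begin{prop}\label{random}
Let $Y\to B_s$ be a good cover of genus $h$. For all sufficiently large odd $n$, there are at least $(n!)^{2h-1}/(2n)$ isomorphism classes of pure covers $X\to Y$ of degree $n$ such that $X\to B_s$ is good.
\end{prop}

\begin{proof}
Let $m$ be the degree of $Y\to B_s$. Transport the surfaces of Lemma \ref{tori} to $B_s$ by a $2$-quasiconformal map, and call them $S_0,S_1,\ldots,S_k$, where $k\geq rD/16$. We will choose the monodromy at random over $S_1,\ldots,S_k$, and use a handle over $S_0$ to arrange total ramification at $q$.

The preimage of $S_0$ in $Y$ contains a torus with one hole, say $T$. The complement of $S_1\cup\cdots\cup S_k$ in $B_s$ is connected, and so is its preimage in $Y$, because $q$ is totally ramified. Join $T$ to $q$ by an arc in this preimage, and let $Q\subset Y$ be the complement of a small regular neighborhood of the union of $T$ and the arc. Then $Q$ has genus $h-1$ and one boundary curve, and it contains the preimages of $S_1,\ldots,S_k$. The group $F=\pi_1(Q)$ is free of rank $2h-2$. We can write
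\[\pi_1(Y\setminus\{q\})=\langle u_0,v_0\rangle*F\]
in such a way that a loop around $q$ is $[u_0,v_0]\beta$, with $\beta$ a product of commutators in $F$.

\smallskip
\emph{Step 1: the monodromy on $F$.} A homomorphism $F\to\mathfrak S_n$ makes $\End_0V$ a flat unitary bundle on $Q$. For $1\leq j\leq k$, let $\rho_j$ be the monodromy of its direct image on $S_j$.

The two loops $u,v$ in $S_j$ lift to a $4$-regular graph $\Gamma_j\subset Q$ with $m$ vertices. The operator in \eqref{gap} for $\rho_j$ is the twisted adjacency operator of $\Gamma_j$, and is given by a fixed $m\times m$ matrix over $\C[F]$. In the regular representation, this matrix is the adjacency operator of the preimage of $\Gamma_j$ in the universal covering of $Q$. Since $\pi_1(S_j)$ injects into $\pi_1(B_s\setminus\{q\})$, that preimage is a disjoint union of $4$-regular trees, and the norm is $2\sqrt3<7/2$.

By Proposition \ref{BC}, for large $n$ at least half of the $(n!)^{2h-2}$ homomorphisms $F\to\mathfrak S_n$ have the property that $\rho_1,\ldots,\rho_k$ all satisfy \eqref{gap}.

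\smallskip
\emph{Step 2: total ramification.} Fix such a homomorphism, and let $\tau$ be the image of $\beta$, an even permutation. By Frobenius's formula for commutators, the number of pairs $(u_0,v_0)$ in $\mathfrak S_n$ for which $[u_0,v_0]\tau$ is an $n$-cycle is
\[n!\,(n-1)!\sum_{\chi}\frac{\chi(\omega)\chi(\tau)}{\chi(1)^2},\]
where $\omega$ is an $n$-cycle and $\chi$ runs over the irreducible characters. Only the hook characters are non-zero on $\omega$. They take the values $\pm1$ there and have degrees $\binom{n-1}{i}$, $0\leq i\leq n-1$.

Since $n$ is odd, the trivial and sign characters each contribute $1$ to the sum. Each of the other $n-2$ terms has absolute value at most $1/(n-1)$. So there are at least $n!\,(n-1)!$ such pairs.

Altogether we obtain at least $(n!)^{2h}/(2n)$ homomorphisms $\pi_1(Y\setminus\{q\})\to\mathfrak S_n$. Each defines a pure cover $(X,p)\to(Y,q)$, and at most $n!$ of them define any one isomorphism class.

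\smallskip
\emph{Step 3: these covers are good.} It suffices to show that every $f\in R(X,p)$ of order at most $nmD$ comes from $Y$. Suppose that $f$ does not. Its values on the fibers of $X\to Y$, with their mean subtracted, form a non-zero holomorphic section $\mathbf f$ of the flat bundle $V$ on $Y\setminus\{q\}$.

The function $\log|\mathbf f|^2$ is subharmonic, and it is at most $2mD\log|1/t|+O(1)$ in a coordinate $t$ at $q$. Its Laplacian therefore has total mass at most $4\pi mD$ on $Y\setminus\{q\}$.

Let $\Pi$ be the orthogonal projection onto the line spanned by $\mathbf f$. It extends smoothly across the zeros of $\mathbf f$. Away from these zeros we have, in a flat frame and a local coordinate,
\[|\nabla\Pi|^2=4\,\frac{|\mathbf f|^2|\mathbf f'|^2-|\langle\mathbf f',\mathbf f\rangle|^2}{|\mathbf f|^4},\]
and the right side is the Laplacian of $\log|\mathbf f|^2$. Hence
\[\int_{Y\setminus\{q\}}|\nabla\Pi|^2\leq4\pi mD.\]

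On the other hand, $\Pi-\frac1{n-1}\mathrm{Id}$ is a section of $\End_0V$ with the same derivative as $\Pi$ and with constant squared length $1-\frac1{n-1}\geq\frac12$. It gives a section of the direct image on each $S_j$, of constant squared length at least $m/2$. By Lemma \ref{poincare}, and allowing a factor $2$ for the change of conformal structure, the preimage of each of $S_1,\ldots,S_k$ contributes at least $c_0m/4$ to the integral. Thus
\[\frac{rD}{16}\cdot\frac{c_0m}{4}\leq4\pi mD,\]
which contradicts our choice $r>256\pi/c_0$.
\end{proof}

\subsection{The lower bounds}

Fix a good rigid cover $Y\to B_s$ of genus $h$. Let $g\in P(Y)$ be large, and write $2g-1=n(2h-1)$. The covers $X$ of Proposition \ref{random} have genus $g$ and symmetric semigroups. They are rigid because $Z(X)\subseteq Z(Y)$. By Corollary \ref{isolated}, each is an isolated point of its locus.

An isomorphism between two of the pointed curves $(X,p)$ respects the subfield $\C(B_s)$ by Proposition \ref{force}, and then the subfield $\C(Y)$ by Lemma \ref{basic}. So each pointed curve arises from at most $|\Aut(Y,q)|$ of the covers. The number of distinct pointed curves is therefore at least
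\begin{equation}\label{count}
\frac{(n!)^{2h-1}}{2n\,|\Aut(Y,q)|}\ \geq\ \frac1{2n\,|\Aut(Y,q)|}\Bigl(\frac{2g-1}{e(2h-1)}\Bigr)^{2g-1}\ \geq\ c_Y^{\,g}\,g^{2g}
\end{equation}
for some $c_Y>0$. At least a fraction $4^{-g}$ of them have the same semigroup. Together with Corollary \ref{density}, this proves the lower bound in Theorem \ref{main}(b).

To reach every large genus we take double covers. Write $g=2g'+k$ with $g'\in P(Y)$ and $0\leq k<4h-2$. Let $(X,p)$ be one of the curves of genus $g'$ just constructed, and let $m$ now be its degree over $B_s$. Choose points $p_1,\ldots,p_{2k+1}\in X$ with distinct images in $B_s\setminus\{q\}$. Choose a square root $L$ of $\OO_X(p+\sum p_i)$ such that
\[H^0\bigl(X,L^{-1}((g'+k)p)\bigr)=0.\]
This is possible because the bundle in question has degree $g'-1$, and the translates of a Jacobian theta divisor by the $2$-torsion points have no common point. (The functions $\vartheta\left[\begin{smallmatrix}a\\b\end{smallmatrix}\right](2z)$ with half-integral characteristics span the base point free system $|4\Theta|$.)

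The bundle $L$ defines a double cover $X'\to X$ of genus $g$. The odd elements of $H(X')$ are the orders of anti-invariant functions, and such a function of order $2j-1$ is a section of $L^{-1}(jp)$. So every odd element exceeds $2g'$, and $2g'>8mD$ by \eqref{RH} and \eqref{genus}. With Lemma \ref{basic}, this shows that $H(X')$ is $2m$-admissible.

By Proposition \ref{force}, a small deformation of $X'$ with constant semigroup, over a reduced base, comes with a deformation of the cover $X'\to B_s$. The $2k+1$ simple ramification points persist and keep distinct images. By \eqref{RH} there is no other ramification away from the marked point. The family of covers is therefore topologically trivial, and each member factors as $X'_t\to X_t\to B_t$, with $X_t$ a pure cover of the same topological type as $X$. Since $H(X_t)=H(X')/2=H(X)$ and $X$ is rigid, we get $X_t\cong X$.

Thus all points of the locus of $H(X')$ near $X'$ are double covers of $(X,p)$. Being such a double cover is a constructible condition. It therefore holds on a dense Zariski open subset of each component through $X'$.

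Suppose that two of our curves $X$ lead in this way to the same component. Then a general member of the component is a double cover of both. The two resulting subfields of index two both contain the subfield given by Proposition \ref{force}, so they are equal by Lemma \ref{basic}, and the two pointed curves are isomorphic. By \eqref{count}, the loci in genus $g$ thus have at least $c_Y^{\,g'}(g')^{2g'}$ components in all. Since $g-2g'$ is bounded, dividing by $4^g$ gives the lower bound in Theorem \ref{main}(a).

\subsection{The upper bounds}

We now work on the moduli stack $\overline{\M}_{g,1}$, with $g\geq2$. Let $\lambda$ be the determinant of the Hodge bundle and $\psi$ the cotangent line at the marked point. Both are nef \cite[Chapter XIV]{ACG}, and the Witten--Kontsevich theorem gives (see \cite{FP})
\[\int_{\overline{\M}_{g,1}}\psi^{3g-2}=\frac1{24^g\,g!}.\]

\begin{lem}\label{minor}
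Let $W\subseteq\M_{g,1}$ be an integral closed substack, and let $k_1<\cdots<k_g$ be the gaps at its general point. On the closure $\overline W$, the line bundle $\psi^{k_1+\cdots+k_g}\otimes\lambda^{-1}$ has a section whose zeros in $W$ are exactly the points with a different semigroup.
\end{lem}

\begin{proof}
Locally on $\overline{\M}_{g,1}$, choose a coordinate $t$ at the marked point and a basis $\omega_i=\sum_{j\geq1}m_{ij}t^{j-1}dt$ of the Hodge bundle. At a smooth pointed curve, the gaps are the pivot columns of the matrix $(m_{ij})$. So a maximal minor with columns $j_1<\cdots<j_g$ vanishes identically on $\overline W$ if $j_i<k_i$ for some $i$. The minor with columns $k_1,\ldots,k_g$ is non-zero at a point of $W$ exactly when these are the gaps there.

A change of coordinate with leading coefficient $a$ multiplies the $j$th column by $a^j$ and adds to it a combination of earlier columns. On $\overline W$, the minor with columns $k_1,\ldots,k_g$ is therefore just multiplied by $a^{k_1+\cdots+k_g}$. It defines the required section.
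\end{proof}

Put $\mathcal W_{3g-2}=\{\M_{g,1}\}$. Given $\mathcal W_d$, let $\mathcal W_{d-1}$ consist of the irreducible components of the zero loci of these sections in the members $W$ of $\mathcal W_d$. The members of $\mathcal W_d$ have dimension $d$.

The closure in $\M_{g,1}$ of every component of every $\M_{g,1}^H$ belongs to some $\mathcal W_d$. To see this, take a member $W$ of least dimension that contains the component. Its general semigroup must be $H$, as otherwise the component would lie in a smaller member. Then a dense open subset of $W$ lies in $\M_{g,1}^H$, so $W$ is the closure of the component.

We have $k_1+\cdots+k_g\leq g^2$, since $k_i\leq2i-1$. As $\lambda$ and $\psi$ are nef, Lemma \ref{minor} gives
\[\sum_{W\in\mathcal W_{d-1}}\psi^{d-1}\cdot\overline W\ \leq\ g^2\sum_{W\in\mathcal W_d}\psi^d\cdot\overline W.\]
It also gives $(g^2\psi-\lambda)\,\psi^{i}\lambda^{d-1-i}\cdot\overline W\geq0$ for $W\in\mathcal W_d$ and $0\leq i<d$, whence $\lambda^d\cdot\overline W\leq g^{2d}\,\psi^d\cdot\overline W$. Combining these, we find for every $d$ that
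\begin{equation}\label{mass}
\sum_{W\in\mathcal W_d}\lambda^d\cdot\overline W\ \leq\ \frac{g^{6g-4}}{24^g\,g!}\ \leq\ \Bigl(\frac e{24}\Bigr)^g g^{5g-4}.
\end{equation}
When $d=0$, each term is $1/|\Aut(X,p)|$. This is at least $1/(4g+2)$ by Wiman's bound for cyclic groups of automorphisms. Hence $\sum_H\nu_0(H)\leq g^{5g}$, which completes the proof of (b).

It remains to bound the terms of \eqref{mass} from below for all $d<3g-2$. In this range $W$ consists of Weierstrass points, so the Torelli map is quasi-finite on $W$. Let $n$ be an odd prime. The preimage of $W$ in the moduli space with symplectic level $n$ structure is a scheme, finite and \'etale of degree $|\Sp_{2g}(\Z/n)|$ over $W$. On the closure of this preimage, $\lambda$ is pulled back from an ample line bundle on the Satake compactification of level $n$ \cite[V.2.5]{FC}. So $|\Sp_{2g}(\Z/n)|\,\lambda^d\cdot\overline W$ is a positive integer. It follows that $\lambda^d\cdot\overline W\geq1/G$, where $G$ is the greatest common divisor, over all odd primes $n$, of
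\[|\Sp_{2g}(\Z/n)|=n^{g^2}\prod_{i=1}^g(n^{2i}-1).\]

We estimate $G$ by Minkowski's method. Given an odd prime $\ell$, take $n$ to be a primitive root modulo $\ell^2$. With $j=\lfloor2g/(\ell-1)\rfloor$, the exponent of $\ell$ in the product is
\[j+v_\ell(j!)\leq\frac{2g\ell}{(\ell-1)^2},\]
and it is zero if $\ell>2g+1$. For $\ell=2$, the choice $n=3$ gives an exponent of at most $4g$. By Mertens's estimate,
\[\log G\leq2g\sum_{\ell\leq2g+1}\frac{\ell\log\ell}{(\ell-1)^2}=2g\log g+O(g).\]
Now \eqref{mass} gives
\[\sum_H\nu(H)\leq1+(3g-2)\,G\,g^{5g}\leq C^gg^{7g}\]
for an absolute constant $C$. This finishes the proof of Theorem \ref{main}. \qed

\begin{rem}
We have not shown that $\log\max_H\nu(H)/(g\log g)$ converges. By Theorem \ref{main}, its lower limit is at least $1$ and its upper limit lies between $2$ and $7$. Nor do we claim that the loci in (b) are finite, since they may also have components of positive dimension. The genera produced by the construction are very large, and it would be interesting to know the least genus in which an isolated point occurs.
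\end{rem}

\begin{thebibliography}{Bul14}

\bibitem[ACG]{ACG} E. Arbarello, M. Cornalba and P. Griffiths, \emph{Geometry of algebraic curves II}, Springer, 2011.

\bibitem[Bea]{Bea} A. Beauville, \emph{Vari\'et\'es de Prym et jacobiennes interm\'ediaires}, Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977).

\bibitem[BM]{BM} E. Bierstone and P. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988).

\bibitem[BL]{BL} C. Birkenhake and H. Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.

\bibitem[BC]{BC} C. Bordenave and B. Collins, \emph{Eigenvalues of random lifts and polynomials of random permutation matrices}, Ann. of Math. \textbf{190} (2019); arXiv:1801.00876.

\bibitem[Bro]{Bro} R. Brooks, \emph{The spectral geometry of a tower of coverings}, J. Differential Geom. \textbf{23} (1986).

\bibitem[Bul13]{Bul13} E. M. Bullock, \emph{Subcanonical points on algebraic curves}, Trans. Amer. Math. Soc. \textbf{365} (2013).

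\bibitem[Bul14]{Bul14} E. M. Bullock, \emph{Irreducibility and stable rationality of the loci of Weierstrass points on curves of genus at most six}, arXiv:1105.2784.

\bibitem[CP]{CP} E. Colombo and G. P. Pirola, \emph{Some density results for curves with non-simple Jacobians}, Math. Ann. \textbf{288} (1990).

\bibitem[CM]{CM} M. Coppens and G. Martens, \emph{Secant spaces and Clifford's theorem}, Compositio Math. \textbf{78} (1991).

\bibitem[EH]{EH} D. Eisenbud and J. Harris, \emph{Existence, decomposition, and limits of certain Weierstrass points}, Invent. Math. \textbf{87} (1987).

\bibitem[EHK]{EHK} J. Ellenberg, C. Hall and E. Kowalski, \emph{Expander graphs, gonality, and variation of Galois representations}, Duke Math. J. \textbf{161} (2012).

\bibitem[FP]{FP} C. Faber and R. Pandharipande, \emph{Hodge integrals and Gromov--Witten theory}, Invent. Math. \textbf{139} (2000).

\bibitem[FC]{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

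\bibitem[GL]{GL} M. Green and R. Lazarsfeld, \emph{On the projective normality of complete linear series on an algebraic curve}, Invent. Math. \textbf{83} (1986).

\bibitem[HZ]{HZ} J. Harer and D. Zagier, \emph{The Euler characteristic of the moduli space of curves}, Invent. Math. \textbf{85} (1986).

\bibitem[KZ]{KZ} M. Kontsevich and A. Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. \textbf{153} (2003).

\bibitem[LY]{LY} P. Li and S.-T. Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. \textbf{69} (1982).

\bibitem[LSX]{LSX} J.-M. Liou, A. Schwarz and R. Xu, \emph{Weierstrass cycles and tautological rings in various moduli spaces of algebraic curves}, arXiv:1308.6374.

\bibitem[Mum]{Mum} D. Mumford, \emph{Prym varieties I}, in: Contributions to analysis, Academic Press, 1974.

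\bibitem[Nak]{Nak} T. Nakano, \emph{On the moduli space of pointed algebraic curves of low genus II: rationality}, Tokyo J. Math. \textbf{31} (2008).

\bibitem[Pfl18]{Pfl18} N. Pflueger, \emph{On nonprimitive Weierstrass points}, Algebra Number Theory \textbf{12} (2018); arXiv:1608.05666.

\bibitem[Pfl21]{Pfl21} N. Pflueger, \emph{Weierstrass semigroups on Castelnuovo curves}, J. Algebra \textbf{582} (2021); arXiv:1608.08178.

\bibitem[Pin]{Pin} H. Pinkham, \emph{Deformations of algebraic varieties with $\mathbf G_m$ action}, Ast\'erisque \textbf{20} (1974).

\bibitem[Ste]{Ste} J. Stevens, \emph{The dimension of the moduli space of pointed algebraic curves of low genus}, arXiv:2202.09687.

\bibitem[Tor]{Tor} F. Torres, \emph{On certain $N$-sheeted coverings of curves and numerical semigroups which cannot be realized as Weierstrass semigroups}, Comm. Algebra \textbf{23} (1995).

\end{thebibliography}

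\end{document}
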